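\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,mathrsfs}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{teo}{Theorem}[section]
\newtheorem{lem}[teo]{Lemma}
\newtheorem{prop}[teo]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\newtheorem{ass}{Assumption}[section]
\newtheorem{rmk}{Remark}[section]
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bB}{\mathbb{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\sD}{\mathscr{D}}
\newcommand{\sE}{\mathscr{E}}
\newcommand{\sF}{\mathscr{F}}
\newcommand{\sH}{\mathscr{H}}
\newcommand{\sL}{\mathscr{L}}
\newcommand{\sR}{\mathscr{R}}
\newcommand{\sS}{\mathscr{S}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\ee}{\mathsf{e}}
\newcommand{\dd}{\mathsf{d}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\langle}
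\newcommand{\ra}{\rangle}

\begin{document}

\title[Sharp H\"older estimates for backward SPDEs]{Backward stochastic partial differential equations with random coefficients: sharp H\"older estimates for $1<p\le\infty$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We solve the Cauchy problem for a general super-parabolic backward stochastic partial differential equation in H\"older spaces of functionals with values in $L^p$ spaces of processes, $1<p\le\infty$. All coefficients are random, and the drift contains the gradient of the second unknown. A free term of class $C^\alpha$ gives a solution of the optimal class $C^{2+\alpha}\times C^{1+\alpha}$, provided that the coefficients of the first unknown are $C^\alpha$ and those of the second are $C^{\alpha+(1-2/p)^+}$. Thus $C^\alpha$ coefficients suffice for $p\le2$. For $p>2$ the additional regularity cannot be reduced: it is necessary as well as sufficient whenever the coefficients of the second unknown depend on the space variable only. Mixed norms and semi-linear equations are also treated.
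\end{abstract}

\subjclass[2020]{Primary 60H15; secondary 35R60}
\keywords{Backward stochastic partial differential equations, random coefficients, H\"older space, Schauder estimate, Littlewood--Paley decomposition}
\maketitle

\section{Introduction}

We study the following Cauchy problem for a backward stochastic partial differential equation (BSPDE):
\begin{equation}\label{bspde}
\begin{cases}
-du(t,x)=[Lu+Mv+f](t,x)\,dt-\la v(t,x),dW_t\ra, & (t,x)\in[0,T)\times\bR^n,\\
u(T,x)=\Phi(x), & x\in\bR^n,
\end{cases}
\end{equation}
where
\[
Lu:=\operatorname{tr}(aD^2u)+\la b,Du\ra+cu,\qquad
Mv:=\sum_{i=1}^n\la\sigma^i,\partial_iv\ra+\la\gamma,v\ra .
\]
Here $W$ is a $d$-dimensional Brownian motion on $(\Omega,\sF,P)$, with augmented natural filtration $(\sF_t)$, and $\sigma^i$ is the $i$th row of an $n\times d$ matrix $\sigma$. The coefficients $a,b,c,\sigma,\gamma$ and the free term $f$ are predictable random fields, and $\Phi$ is $\sF_T$-measurable. The equation is super-parabolic, which means that $a-\frac12\sigma\sigma'$ is uniformly positive definite. The unknown is the adapted pair $(u,v)$, with values in $\bR\times\bR^d$. We ask how smooth the coefficients must be in $x$ for $u$ to gain two derivatives over $f$.

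Such equations are the adjoint equations of partially observed control problems \cite{Ben}. They also occur in dynamic programming with random coefficients \cite{Peng}, in the decoupling of forward--backward systems \cite{MY}, and in mean field games with common noise \cite{CDLL}. The term containing $Dv$ is present as soon as the state and the random environment share a noise.

The Sobolev theory covers \eqref{bspde} in this generality; see Du and Meng \cite{DM} and Du, Qiu and Tang \cite{DQT}. The H\"older theory was started by Tang and Wei \cite{TW}, who regard $u$ and $v$ as functionals of $x$ with values in $\sL^2=L^2(\Omega\times(0,T))$. For $C^\alpha$ coefficients they obtain $(u,v)\in C^{2+\alpha}(\sL^2)\times C^\alpha(\sL^2)$, under two structural restrictions: $a$ is deterministic and $\sigma=0$. (Their $\sigma$ is our $\gamma$.) A nonlocal counterpart is studied in \cite{YLT}. Zhao \cite{Zhao} allows random $a$ when $\sigma$ and $\gamma$ both vanish. He estimates $u$ in $C^{2+\alpha}(L^p(\Omega))$, $2\le p<\infty$, uniformly in time. His estimate of $v$ is again of order $\alpha$, unless Malliavin differentiability is assumed.

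The closest result is that of Li, Tang and Ye \cite{LTY}. They treat the full equation on the torus, for data that are bounded in $(\omega,t)$. They bound $u$ in $L^\infty_{\omega,t}C^{2+\alpha}_x$ and $v$ in a BMO-valued $C^{1+\alpha}$ space. Their theorem requires $\sigma,\gamma\in C^{1+\alpha}$, and they show by examples that this exponent cannot be lowered for their estimate.

For forward equations, a $C^{2+\alpha}$ theory with finite moments is available; see Mikulevicius \cite{Mik} and Du and Liu \cite{DL}. In the backward case the results above leave two questions. Does the theorem of Tang and Wei hold for the full equation with coefficients that are only $C^\alpha$? And what regularity of the coefficients is required in $\sL^p$ for other values of $p$?

We answer both. Let $\alpha>0$ and $1<p\le\infty$, and suppose that, uniformly in $(\omega,t)$,
\begin{equation}\label{thr}
a,b,c\in\cC^{\alpha},\qquad \sigma,\gamma\in\cC^{\alpha+(1-2/p)^+}.
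\end{equation}
Here $\cC^s$ is the H\"older space of order $s$, or the Zygmund space if $s$ is an integer. Theorem~\ref{main} states that \eqref{bspde} has a unique classical solution and that, in the notation of Section~\ref{sec2},
\begin{equation}\label{intro}
\|u\|_{2+\alpha,\sL^p}+\|u\|_{2+\alpha-2/p,\sS^p}+\|v\|_{1+\alpha,\sH^{p,p\wedge2}}
\le C\big(\|\Phi\|_{2+\alpha-2/p,L^p}+\|f\|_{\alpha,\sL^p}\big).
\end{equation}
For $p=2$, this removes both structural restrictions of \cite{TW} without asking more of the coefficients or the data. It also gains one derivative for $v$, and one for $u$ in $\sS^2$. For $p=\infty$, it is the whole-space version of the estimate of \cite{LTY}.

Theorem~\ref{nec} shows that \eqref{thr} is the exact threshold. If $p>2$ and $\sigma,\gamma\in\cC^\alpha$ depend on $x$ only, then the $\cC^{2+\alpha}(\sL^p)$ regularity of $u$ \emph{implies} $\sigma,\gamma\in\cC^{\alpha+1-2/p}$. So every rougher pair of such coefficients is a counterexample.

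Both theorems are proved for mixed norms, where the threshold depends on the order of integration. It is $\alpha+1-2/\max(q,2)$ in $L^p(\Omega;L^q(0,T))$ for $1<p,q<\infty$. It is $\alpha+1-2/\max(p,q,2)$ in $L^q(0,T;L^p(\Omega))$ for $1<p,q\le\infty$. The remaining endpoint exponents are not considered.

We begin with space-invariant coefficients. Each Fourier mode then solves a backward stochastic differential equation (BSDE), which we estimate on time intervals of the corresponding parabolic length. For $p=q=\infty$, the resulting norm of $v$ is equivalent to the conditional energy norm introduced in \cite{LTY}, where a stochastic integrating factor in Fourier space is also used. To return to the variable $x$, we treat the solution operator of the BSDE as an operator-valued Fourier multiplier. On H\"older spaces such multipliers need no geometric condition on the target space, as is known from Amann \cite{Am} and Arendt, Batty and Bu \cite{ABB}. Variable coefficients are then frozen by a commutator argument of the usual Littlewood--Paley type \cite{BCD}. The loss in \eqref{thr} comes from a single interaction: a low frequency of $v$ can concentrate on a very short time interval, and there it meets a high frequency of $\sigma$ or $\gamma$.

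Section~\ref{sec2} introduces the spaces and the assumptions. Section~\ref{sec3} deals with space-invariant coefficients, and Section~\ref{sec4} proves the main theorem. The necessity of \eqref{thr} is shown in Section~\ref{sec5}. Section~\ref{sec6} treats semi-linear equations.

\section{Preliminaries}\label{sec2}

\subsection{Notation and H\"older spaces}

Write $E_t:=E[\,\cdot\,|\sF_t]$ and $L^p:=L^p(\Omega,\sF_T,P)$, with norm $\|\cdot\|_p$. Processes are predictable, take values in a finite-dimensional space, and are identified $dt\times dP$-a.e. The pairing $\la\cdot,\cdot\ra$ is extended bilinearly to complex vectors. For $p,q\in[1,\infty]$, the Banach spaces $\sL^{p,q}$ and $\sH^{p,q}$ of processes are defined by the norms
\[
\|h\|_{\sL^{p,q}}:=\big\|\,\|h(\cdot)\|_p\big\|_{L^q(0,T)},\qquad
\|h\|_{\sH^{p,q}}:=\big\|\,\|h\|_{L^q(0,T)}\big\|_p .
\]
There is one exception: for $p=\infty$ and $q<\infty$ we use the BMO-type norm
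\[
\|h\|_{\sH^{\infty,q}}:=\sup_{t\le T}\Big\|E_t\int_t^T|h(s)|^q\,ds\Big\|_\infty^{1/q}.
\]
Put $\sL^p:=\sL^{p,p}$, and let $\sS^p$ consist of the continuous processes in $\sH^{p,\infty}$. All these norms are monotone in $|h|$. We shall use the energy inequality
\begin{equation}\label{energy}
E_t\Big(\int_t^T|h|\Big)^2=2E_t\int_t^T|h(s)|\Big(E_s\int_s^T|h|\Big)ds\le2\|h\|_{\sH^{\infty,1}}^2 .
\end{equation}

Let $Y$ be a Banach space. Denote by $C^m(Y)$ the space of functionals $\phi:\bR^n\to Y$ whose derivatives of orders $0,\dots,m$ are bounded and continuous, and put $\|\phi\|_{0,Y}:=\sup_x\|\phi(x)\|_Y$. Fix a smooth real radial function $\chi$ with $\chi(\xi)=1$ for $|\xi|\le1$ and $\chi(\xi)=0$ for $|\xi|\ge2$. Let $S_j$ be the convolution operator with symbol $\chi(2^{-j}\xi)$. Set $\Delta_0:=S_0$ and $\Delta_j:=S_j-S_{j-1}$ for $j\ge1$. For $s>0$, the space $\cC^s(Y)$ consists of all $\phi\in C^0(Y)$ with
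\[
\|\phi\|_{s,Y}:=\sup_{j\ge0}2^{sj}\|\Delta_j\phi\|_{0,Y}<\infty .
\]
For noninteger $s$, this is the H\"older space $C^s(\bR^n,Y)$ of \cite{TW}, with an equivalent norm. Moreover,
\begin{equation}\label{bern}
\|D^m\Delta_j\phi\|_{0,Y}\le C2^{mj}\|\Delta_j\phi\|_{0,Y},\qquad
\|\phi-S_j\phi\|_{0,Y}\le C2^{-sj}\|\phi\|_{s,Y},
\end{equation}
with constants independent of $Y$. These facts have the same proofs as in the scalar case \cite[Chapter~2]{BCD}. If $\phi\in C^0(Y)$, then $S_j\phi\to\phi$ pointwise and boundedly.

\subsection{Linear BSPDEs}

\begin{defn}
A space $X$ of processes is \emph{admissible} if it is of one of the following two types, to which we attach exponents $\rho$ and $r$:
\[
\begin{array}{lllll}
\text{(I)} & X=\sL^{p,q}, & 1<p,q\le\infty, & \rho:=\max(p,q,2), & r:=\min(p,q,2);\\[2pt]
\text{(II)} & X=\sH^{p,q}, & 1<p,q<\infty, & \rho:=\max(q,2), & r:=\min(q,2).
\end{array}
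\]
In both cases we put $\delta:=1-2/\rho\in[0,1]$.
\end{defn}

For $X=\sL^p$ we have $\delta=(1-2/p)^+$ and $r=p\wedge2$. From now on, fix an admissible $X$ and a number $\alpha>0$.

\begin{ass}[Super-parabolicity]\label{A1}
The matrix $a$ is symmetric, and there is $\lambda>0$ such that $a-\frac12\sigma\sigma'\ge\lambda I$ holds $dt\times dP$-a.e.\ for every $x$.
\end{ass}

\begin{ass}[Regularity]\label{A2}
We have $a,b,c\in\cC^\alpha(\sL^\infty)$ and $\sigma,\gamma\in\cC^{\alpha+\delta}(\sL^\infty)$, with norms at most $\Lambda$.
\end{ass}

Unless stated otherwise, $C$ depends only on $\lambda,\Lambda,\alpha,p,q,n,d,T$, while $C_j$ may also depend on $j$. Let $\sR(X)$ be the class of pairs $U=(u,v)$ such that
\[
u\in C^0(\sS^p)\cap C^2(\sH^{p,r}),\qquad v\in C^0(\sH^{p,2})\cap C^1(\sH^{p,r}).
\]
Note that $\sR(X)\subset\sR(\sL^\theta)$ for $1<\theta\le p\wedge r$. The following notion of solution does not depend on $X$ or $\alpha$.

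\begin{defn}
A pair $(u,v)$ is a \emph{classical solution} of \eqref{bspde} if it belongs to $\sR(\sL^\theta)$ for some $\theta\in(1,2]$ and if, for every $x$, almost surely,
\[
u(t,x)=\Phi(x)+\int_t^T[Lu+Mv+f](s,x)\,ds-\int_t^T\la v(s,x),dW_s\ra,\qquad 0\le t\le T.
\]
\end{defn}

\subsection{Norms on the parabolic time scale}

Put $\tau_j:=4^{-j}T$ and $I_{j,k}:=[k\tau_j,(k+1)\tau_j]$ for $0\le k<4^j$. For $m\in\{1,2,\infty\}$ define
\[
|h|_{m,j}:=\tau_j^{1/q-1/m}\times
\begin{cases}
\big\|\big(\|h\one_{I_{j,k}}\|_{\sH^{p,m}}\big)_k\big\|_{\ell^q} & \text{in case (I)},\\[4pt]
\big\|\,\big\|\big(\|h\|_{L^m(I_{j,k})}\big)_k\big\|_{\ell^q}\big\|_p & \text{in case (II)}.
\end{cases}
\]
For $p<\infty$, this is the mixed norm of the step function formed by the $L^m$ means of $h$ over the intervals $I_{j,k}$. For each fixed $j$, it is an equivalent norm on $\sH^{p,m}$.

\begin{lem}\label{blocks}
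For all $j,l\ge0$ and $m\in\{1,2,\infty\}$, the following hold.
\begin{enumerate}
\item[(i)] $|h|_{1,j}\le|h|_{2,j}\le|h|_{\infty,j}$ and $|h|_{1,j}\le\|h\|_X\le|h|_{\infty,j}$.
\item[(ii)] $|h|_{1,j}\le2^{\delta(j-l)^+}|h|_{2,l}$.
\item[(iii)] $\|h\|_{\sH^{p,r}}\le C|h|_{2,j}$ and $\|h\|_{\sH^{p,m}}\le C4^{j(1-1/m)}|h|_{m,j}$.
\item[(iv)] If $h$ is continuous, then $\sup_t\|h(t)\|_p\le\tau_j^{-1/q}|h|_{\infty,j}$. In case {\rm(II)}, and in case {\rm(I)} with $q\le p$, the left side can be replaced by $\|h\|_{\sS^p}$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) Apply H\"older's inequality on each $I=I_{j,k}$. In case (I), use also that $\|h\one_I\|_{\sH^{p,1}}\le\int_I\|h(t)\|_p\,dt$ and that $\|h(t)\|_p\le\|h\one_I\|_{\sH^{p,\infty}}$ for a.e.\ $t\in I$.

(ii) If $l\ge j$, the triangle inequality and H\"older's inequality for sums give $|h|_{1,j}\le|h|_{1,l}$, and (i) applies. Let $l<j$ and $N:=4^{j-l}$. An interval $I$ of generation $l$ consists of $N$ intervals $J_i$ of generation $j$. Put $x_i:=\|h\|_{L^2(J_i)}$. Since $\rho\ge\max(q,2)$,
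\[
\|(x_i)\|_{\ell^q}\le N^{1/q-1/\rho}\|(x_i)\|_{\ell^\rho},\qquad
\|(x_i)\|_{\ell^\rho}\le\|h\|_{L^2(I)}.
\]
In case (I), the same inequalities hold with $x_i$ replaced by $\|h\one_{J_i}\|_{\sH^{p,2}}$ and $\|h\|_{L^2(I)}$ by $\|h\one_I\|_{\sH^{p,2}}$. For $p<\infty$ this follows from Minkowski's inequality, as $\rho\ge p$. For $p=\rho=\infty$ it follows from monotonicity. Hence, in all cases,
\[
|h|_{1,j}\le|h|_{2,j}\le N^{1/2-1/q}N^{1/q-1/\rho}|h|_{2,l}=2^{\delta(j-l)}|h|_{2,l}.
\]

(iii) Since $r\le2$, we have $\int_0^T|h|^r\le\sum_k\tau_j\big(\tau_j^{-1/2}\|h\|_{L^2(I_{j,k})}\big)^r$. In case (I) we also have $r\le p$, so that
\[
\|h\|_{\sH^{p,r}}^r\le\sum_k\|h\one_{I_{j,k}}\|_{\sH^{p,r}}^r
\le\sum_k\tau_j\big(\tau_j^{-1/2}\|h\one_{I_{j,k}}\|_{\sH^{p,2}}\big)^r .
\]
The first assertion follows in both cases, because $r\le q$ and $\sum_k\tau_j=T$. The second follows from the triangle inequality and the bound $\|\cdot\|_{\ell^1}\le4^{j(1-1/q)}\|\cdot\|_{\ell^q}$ for sequences of length $4^j$.

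(iv) Put $Y_k:=\sup_{I_{j,k}}|h|$. Use $\|\cdot\|_{\ell^\infty}\le\|\cdot\|_{\ell^q}$ and, when $q\le p$, the inequality $\|\max_kY_k\|_p\le\|(\|Y_k\|_p)_k\|_{\ell^p}\le\|(\|Y_k\|_p)_k\|_{\ell^q}$.
\end{proof}

For a pair $U=(u,v)$ and for data $(\Phi,f)$, define
\begin{align*}
\ee_j(U)&:=\sup_x\big(4^j|\Delta_ju(x)|_{\infty,j}+2^j|\Delta_jv(x)|_{2,j}\big),\\
\dd_j(\Phi,f)&:=\sup_x\big(4^{j(1-1/q)}\|\Delta_j\Phi(x)\|_p+|\Delta_jf(x)|_{1,j}\big),
\end{align*}
and, for real $s$,
\[
\|U\|_{\sE^s}:=\sup_{j\ge0}2^{sj}\ee_j(U),\qquad
\|(\Phi,f)\|_{\sD^s}:=\sup_{j\ge0}2^{sj}\dd_j(\Phi,f).
\]
For $s>0$, let $\sE^s\subset C^0(\sS^p\times\sH^{p,2})$ and $\sD^s\subset C^0(L^p\times\sH^{p,1})$ be the subspaces on which these norms are finite. Lemma~\ref{blocks} gives
\begin{gather}
\|u\|_{2+s,X}+\|u\|_{2+s,\sH^{p,r}}+\|v\|_{1+s,\sH^{p,r}}+\|u\|_{s,\sS^p}+\|v\|_{s,\sH^{p,2}}\le C\|U\|_{\sE^s},\label{embE}\\
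\|(\Phi,f)\|_{\sD^s}\le\|\Phi\|_{2+s-2/q,L^p}+\|f\|_{s,X}.\label{embD}
\end{gather}
In particular, $\sE^s$ is a Banach space contained in $\sR(X)$.

Finally, we recall two martingale inequalities. For a finite sequence of random variables, let $\|(\xi_k)\|_\bB$ denote $\|(\|\xi_k\|_p)_k\|_{\ell^q}$ in case (I) and $\|\,\|(\xi_k)_k\|_{\ell^q}\|_p$ in case (II). With $C$ independent of the length of the sequence,
\begin{align}
\big\|\big(\sup\nolimits_t|E_t\xi_k|\big)\big\|_\bB&\le C\|(\xi_k)\|_\bB,\label{doob}\\
\big\|\big(\|z_k\|_{L^2(0,T)}\big)\big\|_\bB&\le C\Big\|\Big(\int_0^T\la z_k,dW\ra\Big)\Big\|_\bB
\qquad(z_k\in\sH^{p,2},\ p<\infty).\label{bdg}
\end{align}
In case (I), these are the inequalities of Doob and Burkholder for each $k$. In case (II), they are the $\ell^q$-valued versions; see \cite[Theorem~1.1]{VY}.

\section{BSPDEs with space-invariant coefficients}\label{sec3}

In this section $a$ and $\sigma$ satisfy Assumptions~\ref{A1} and~\ref{A2} and do not depend on $x$. They may be random. Put $L_0u:=\operatorname{tr}(aD^2u)$ and $M_0v:=\sum_i\la\sigma^i,\partial_iv\ra$, and consider
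\begin{equation}\label{model}
-du=[L_0u+M_0v+f]\,dt-\la v,dW_t\ra,\qquad u(T)=\Phi .
\end{equation}

\subsection{The BSDE of a Fourier mode}

\begin{lem}\label{mode}
Let $j\ge0$ and $\kappa,K>0$. Let $A$ and $B$ be processes with values in $\bR$ and $\bR^d$ such that
\[
\kappa(4^j-1)+\tfrac12|B|^2\le A\le K4^j .
\]
For complex-valued $(\eta,h)\in L^p\times\sH^{p,1}$, the BSDE
\begin{equation}\label{bsde}
-dy=[-Ay+\ii\la B,z\ra+h]\,dt-\la z,dW_t\ra,\qquad y(T)=\eta,
\end{equation}
has a unique solution in $\sS^p\times\sH^{p,2}$. With $C=C(\kappa,K,p,q,T)$, it satisfies
\[
4^j|y|_{\infty,j}+2^j|z|_{2,j}\le C\big(4^{j(1-1/q)}\|\eta\|_p+|h|_{1,j}\big).
\]
\end{lem}

\begin{proof}
For $1<p<\infty$, a system of BSDEs with Lipschitz generator and data in $L^p\times\sH^{p,1}$ has a unique solution in $\sS^p\times\sH^{p,2}$; see \cite[Theorem~4.2]{BDHPS}. For $p=\infty$, inequality \eqref{energy} allows us to take the solution in $\sS^2\times\sH^{2,2}$. The estimates below show that it lies in $\sS^\infty\times\sH^{\infty,2}$.

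Write $I_k:=I_{j,k}$ and $Y_k:=\sup_{I_k}|y|$. Let $H_k:=\int_{I_k}|h|$ if $p<\infty$, and $H_k:=\|h\one_{I_k}\|_{\sH^{\infty,1}}$ if $p=\infty$. With $Q:=\|\eta\|_p+\|(H_k)\|_\bB$, the assertion is equivalent to
\begin{equation}\label{goal}
\|(Y_k)\|_\bB\le CQ,\qquad \tau_j^{1/2-1/q}|z|_{2,j}\le CQ.
\end{equation}

The process
\[
\Gamma_t:=\exp\Big(-\int_0^t\big(A-\tfrac12|B|^2\big)ds+\ii\int_0^t\la B,dW\ra\Big)
\]
solves $d\Gamma=\Gamma(-A\,dt+\ii\la B,dW\ra)$. Since $B$ is real, $|\Gamma_s/\Gamma_t|\le e^{-\kappa(4^j-1)(s-t)}$ for $s\ge t$. By It\^o's formula, $\Gamma y+\int_0^\cdot\Gamma h\,ds$ is a martingale. Therefore
\begin{equation}\label{ybound}
|y(t)|\le E_t\Big[e^{-\kappa(4^j-1)(T-t)}|\eta|+\int_t^Te^{-\kappa(4^j-1)(s-t)}|h(s)|\,ds\Big].
\end{equation}
For $t\in I_k$, it follows that $|y(t)|\le CE_t\xi_k$, where
\[
\xi_k:=e^{-\kappa T(4^j-k)}|\eta|+\sum_{l\ge k}e^{-\kappa T(l-k)}H_l .
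\]
Shifting a sequence does not increase its $\bB$-norm, so $\|(\xi_k)\|_\bB\le CQ$. Now \eqref{doob} gives the first half of \eqref{goal}.

Next divide each $I_k$ into $N$ equal parts. Fix $i\le N$, and let $J_k$ be the $i$th part of $I_k$. Since $|B|^2\le2K4^j$, equation \eqref{bsde} gives, for $[t,t']\subset J_k$,
\begin{equation}\label{zbound}
\Big|\int_t^{t'}\la z,dW\ra\Big|\le(2+KT)Y_k+\int_t^{t'}|h|\,ds+\Big(\frac{2KT}N\Big)^{1/2}\|z\|_{L^2(t,t')}.
\end{equation}
If $p<\infty$, take $[t,t']=J_k$ and apply \eqref{bdg} to $z_k=z\one_{J_k}$. For a large $N$ independent of $j$, the last term is absorbed, and we get $\|(\|z\|_{L^2(J_k)})\|_\bB\le CQ$.

If $p=\infty$, let $t'$ be the right endpoint of $J_k$, and apply $(E_t|\cdot|^2)^{1/2}$ to \eqref{zbound}. For $N\ge8KT$, the conditional It\^o isometry and \eqref{energy} give
\[
\|z\one_{J_k}\|_{\sH^{\infty,2}}\le C(\|Y_k\|_\infty+H_k).
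\]
In either case, summation over $i\le N$ yields the second half of \eqref{goal}.
\end{proof}

\subsection{Estimates of the dyadic blocks}

The weight in the next estimate will allow us to freeze the coefficients at $x_0$.

\begin{prop}\label{dyadic}
Let $(u,v,F)\in C^0(\sS^p\times\sH^{p,2}\times\sH^{p,1})$ satisfy $-du=F\,dt-\la v,dW\ra$ for every $x$. Put $h_j:=\Delta_jF-L_0\Delta_ju-M_0\Delta_jv$. Then, for all $j\ge0$ and $x_0\in\bR^n$,
\begin{equation}\label{dy}
4^j|\Delta_ju(x_0)|_{\infty,j}+2^j|\Delta_jv(x_0)|_{2,j}
\le C\sup_x\frac{4^{j(1-1/q)}\|\Delta_ju(T,x)\|_p+|h_j(x)|_{1,j}}{1+2^j|x-x_0|}.
\end{equation}
For any $t_0<T$, the estimate remains true, with the same constant, when $u$, $v$ and $h_j$ are multiplied by $\one_{[t_0,T]}$.
\end{prop}

\begin{proof}
Fix $j$. Let $\mathbb S$ be the closed subspace of complex triples $(y,z,\varphi)\in\sS^p\times\sH^{p,2}\times\sH^{p,1}$ satisfying $-dy=\varphi\,dt-\la z,dW\ra$. Let $\mathbb D$ be the complex space $L^p\times\sH^{p,1}$ of pairs $(\eta,h)$. Equip these spaces with the norms
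\[
4^j|y|_{\infty,j}+2^j|z|_{2,j}+|\varphi|_{1,j}\qquad\text{and}\qquad 4^{j(1-1/q)}\|\eta\|_p+|h|_{1,j},
\]
respectively. For $\xi\in\bR^n$, define $\cP(\xi):\mathbb S\to\mathbb D$ by
\[
\cP(\xi)(y,z,\varphi):=\big(y(T),\ \varphi+\la a\xi,\xi\ra y-\ii\la\sigma'\xi,z\ra\big).
\]
By Lemma~\ref{blocks}(i) and (iv), $\xi\mapsto\cP(2^j\xi)$ is a quadratic polynomial whose operator coefficients are bounded uniformly in $j$.

Let $O:=\{\frac14<|\xi|<4\}$ if $j\ge1$, and $O:=\{|\xi|<4\}$ if $j=0$. For $\xi\in O$, inverting $\cP(2^j\xi)$ amounts to solving \eqref{bsde} with $A=4^j\la a\xi,\xi\ra$ and $B=2^j\sigma'\xi$. By super-parabolicity, Lemma~\ref{mode} applies with $\kappa=\lambda/16$. It bounds $y$ and $z$, and hence also $\varphi=-Ay+\ii\la B,z\ra+h$. Thus $\|\cP(2^j\xi)^{-1}\|\le C$ on $O$. The identity $\partial(\cP^{-1})=-\cP^{-1}(\partial\cP)\cP^{-1}$ then bounds each derivative of $\xi\mapsto\cP(2^j\xi)^{-1}$ on $O$, uniformly in $j$.

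Choose $\widetilde\chi\in C_0^\infty(O)$, the same for all $j\ge1$, such that $\widetilde\chi(2^{-j}\xi)=1$ on the support of the symbol of $\Delta_j$. Let $G_j$ be the convolution kernel with symbol $\widetilde\chi(2^{-j}\xi)\cP(\xi)^{-1}$. Integration by parts gives
\begin{equation}\label{kernel}
\|D^mG_j(x)\|_{\mathbb D\to\mathbb S}\le C2^{j(n+m)}(1+2^j|x|)^{-n-2},\qquad m=0,1,2.
\end{equation}
Multiplying the symbols, we obtain two identities between convolution operators with Schwartz kernels:
\begin{equation}\label{inverse}
G_j*\cP(-\ii D)\Delta_j=\Delta_j\ \text{ on }C^0(\mathbb S),\qquad
\cP(-\ii D)\,G_j*\Delta_j=\Delta_j\ \text{ on }C^0(\mathbb D).
\end{equation}
The first one says that $\Delta_j(u,v,F)=G_j*(\Delta_ju(T),h_j)$. Together with \eqref{kernel}, this proves \eqref{dy}.

If $h=0$ on $[t_0,T]$, then $\cP(\xi)^{-1}(0,h)$ vanishes on $[t_0,T]$ by \eqref{ybound}, and so does $G_j(x)(0,h)$. Hence replacing $h_j$ by $h_j\one_{[t_0,T]}$ does not change the convolution on $[t_0,T]$. This proves the last assertion.
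\end{proof}

\subsection{Existence}

\begin{prop}\label{exist}
For every $(\Phi,f)\in\sD^\alpha$, equation \eqref{model} has a solution in $\sE^\alpha$.
\end{prop}

\begin{proof}
Let $(u_j,v_j,F_j)$ be the real part of $G_j*\Delta_j(\Phi,f)$. By \eqref{inverse}, the pair $(u_j,v_j)$ solves \eqref{model} with data $\Delta_j(\Phi,f)$. By \eqref{kernel},
\[
4^j|D^mu_j(x)|_{\infty,j}+2^j|D^mv_j(x)|_{2,j}\le C2^{(m-\alpha)j}\|(\Phi,f)\|_{\sD^\alpha},\qquad m=0,1,2.
\]
By Lemma~\ref{blocks}(i) and (iii), $\sum_ju_j$ converges in $C^0(\sS^p)\cap C^2(\sH^{p,r})$, and $\sum_jv_j$ converges in $C^0(\sH^{p,2})\cap C^1(\sH^{p,r})$. The sum $U$ therefore solves \eqref{model}. Proposition~\ref{dyadic} gives $\ee_j(U)\le C\dd_j(\Phi,f)$, so $U\in\sE^\alpha$.
\end{proof}

\section{BSPDEs with space-variable coefficients}\label{sec4}

Assumptions~\ref{A1} and~\ref{A2} are in force throughout this section. Put $\eps:=\frac12\min(\alpha,1)$ and $U^t:=U\one_{[t,T]}$. The exponent $\delta$ is used only in the following commutator estimate.

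\begin{lem}\label{comm}
Let $0\le s\le\alpha$ and $U=(u,v)\in\sR(X)$. Define
\[
R_j:=\Delta_j(Lu+Mv)-L\Delta_ju-M\Delta_jv,\qquad [h]_j:=|h|_{1,j}+\|h\|_{\sH^{p,r}} .
\]
Then
\begin{align}
\sup_x[R_j(x)]_j&\le C2^{-sj}\|U\|_{\sE^{s-\eps}},\label{c1}\\
\sup_x[\Delta_j(Lu+Mv)(x)]_j&\le C2^{-sj}\|U\|_{\sE^s}.\label{c2}
\end{align}
The same estimates hold for $U^t$ in place of $U$.
\end{lem}

\begin{proof}
The field $Lu+Mv$ is a finite sum of products $gw$. Here $g$ is an entry of a coefficient, and $w$ is either a derivative of $u$ of order at most two or a derivative of a component of $v$ of order at most one. Put $\beta:=0$ in the first case and $\beta:=\delta$ in the second. Then $g\in\cC^{\alpha+\beta}(\sL^\infty)$, and \eqref{bern} and Lemma~\ref{blocks}(i)--(iii) give
\begin{equation}\label{wl}
\sup_x[\Delta_lw(x)]_j\le C2^{\beta(j-l)^+}\ee_l(U).
\end{equation}
Since $w\in C^0(\sH^{p,r})$, dominated convergence shows that, at each $x$,
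\[
\Delta_j(gw)-g\Delta_jw=\sum_{l\ge0}R_{j,l},\qquad R_{j,l}:=\Delta_j(g\Delta_lw)-g\Delta_j\Delta_lw .
\]
Let $Q:=\|U\|_{\sE^{s-\eps}}$, so that $\ee_l(U)\le Q2^{-(s-\eps)l}$.

Suppose that $|l-j|\le3$. If $k_j$ denotes the kernel of $\Delta_j$, then
\[
R_{j,l}(x)=\int_{\bR^n}k_j(y)\big(g(x-y)-g(x)\big)\Delta_lw(x-y)\,dy .
\]
We have $\|g(x-y)-g(x)\|_{\sL^\infty}\le C|y|^\eps$ and $\int|k_j(y)||y|^\eps dy\le C2^{-\eps j}$. Hence $[R_{j,l}(x)]_j\le CQ2^{-sj}$.

Suppose that $|l-j|\ge4$, and put $m:=\max(j,l)$. Inspection of the Fourier supports shows that $\Delta_j\Delta_l=0$ and $\Delta_j(S_{m-4}g\cdot\Delta_lw)=0$. Thus $R_{j,l}=\Delta_j\big((g-S_{m-4}g)\Delta_lw\big)$. By \eqref{bern} and \eqref{wl},
\[
[R_{j,l}(x)]_j\le CQ\,2^{-(\alpha+\beta)m+\beta(j-l)^+-(s-\eps)l}\le CQ\,2^{-sj}2^{-(\alpha-\eps)l}.
\]
The last step uses $(j-l)^+\le m$ and $\alpha m\ge sj+(\alpha-s)l$.

Summation over $l$ proves \eqref{c1}. Estimate \eqref{c2} follows from \eqref{c1} and from \eqref{wl} with $l=j$. Continuity in time was not used, so the proof applies to $U^t$.
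\end{proof}

We can now prove the a priori estimate.

\begin{teo}\label{apriori}
Let $0\le s\le\alpha$. Let $U\in\sR(X)$ solve \eqref{bspde} with data $(\Phi,f)\in C^0(L^p\times\sH^{p,1})$, and suppose that $\|U\|_{\sE^s}<\infty$. Then
\begin{align}
\ee_j(U)&\le C\dd_j(\Phi,f)+C2^{-sj}\|U\|_{\sE^{s-\eps}},\qquad j\ge0,\label{a1}\\
\|U\|_{\sE^s}&\le C\|(\Phi,f)\|_{\sD^s}.\label{a2}
\end{align}
For any $t_0<T$, both estimates remain true when $U$ and $f$ are multiplied by $\one_{[t_0,T]}$.
\end{teo}

\begin{proof}
\emph{Step 1: freezing the coefficients.} Fix $x_0$, and define $L_0,M_0$ with the coefficients $a(\cdot,x_0)$ and $\sigma(\cdot,x_0)$. Apply Proposition~\ref{dyadic} with $F=Lu+Mv+f$. Then
\[
h_j=\Delta_jf+R_j+(L-L_0)\Delta_ju+(M-M_0)\Delta_jv .
\]
By \eqref{bern} and Lemma~\ref{blocks}(i), the norm $|\cdot|_{1,j}$ of the last two terms at $x$ is at most
\[
C\big(|x-x_0|^\eps+2^{-j}\big)\ee_j(U)\le C\big(1+2^j|x-x_0|\big)2^{-\eps j}\ee_j(U).
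\]
Also, $2^{-\eps j}\ee_j(U)\le2^{-sj}\|U\|_{\sE^{s-\eps}}$. Using \eqref{c1} and taking the supremum over $x_0$, we obtain \eqref{a1}. The truncated version follows in the same way.

\emph{Step 2: the low frequencies.} Fix $t_0\in[0,T)$. Put $Q:=\|(\Phi,f\one_{[t_0,T]})\|_{\sD^s}$ and $\cN(t):=\|U^t\|_{\sE^s}$ for $t\ge t_0$. The function $\cN$ is finite, and $\cN(T)=0$. For every integer $J\ge0$,
\[
\|U^t\|_{\sE^{s-\eps}}\le2^{-\eps J}\cN(t)+2^{\alpha J}\max_{j\le J}\ee_j(U^t).
\]
For a fixed, sufficiently large $J$, the truncated form of \eqref{a1} therefore gives
\begin{equation}\label{high}
\cN(t)\le CQ+C\max_{j\le J}\ee_j(U^t).
\end{equation}
Apply Lemma~\ref{mode}, with index $0$ and with $A=0$, $B=0$, to the equation of $\Delta_jU(x)$ on $[t,T]$. Since $|\cdot|_{m,j}$ is equivalent to the norm of $\sH^{p,m}$, we get
\begin{equation}\label{low}
\ee_j(U^t)\le C_j\big(\|\Delta_j\Phi\|_{0,L^p}+\|\one_{[t,T]}\Delta_j(Lu+Mv+f)\|_{0,\sH^{p,1}}\big).
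\end{equation}
Split $[t,T]$ at a point $t'$. H\"older's inequality in time and \eqref{c2} yield
\[
\|\one_{[t,T]}\Delta_j(Lu+Mv)\|_{0,\sH^{p,1}}\le C(t'-t)^{1-1/r}\cN(t)+C\cN(t').
\]
Combining this with \eqref{high} and \eqref{low}, we find
\[
\cN(t)\le C\big(Q+\cN(t')\big)+C(t'-t)^{1-1/r}\cN(t).
\]
Since $r>1$, the last term is absorbed when $t'-t$ is smaller than a fixed constant. Starting from $t'=T$, a bounded number of steps gives $\cN(t_0)\le CQ$.
\end{proof}

The following is our main result.

\begin{teo}\label{main}
Let $X$ be admissible, let $\alpha>0$, and let Assumptions~\ref{A1} and~\ref{A2} hold. For every
\[
(\Phi,f)\in\cC^{2+\alpha-2/q}(L^p)\times\cC^\alpha(X),
\]
BSPDE \eqref{bspde} has a unique classical solution $U=(u,v)$. It belongs to $\sE^\alpha$, and
\begin{multline}\label{mainest}
\|U\|_{\sE^\alpha}+\|u\|_{2+\alpha,X}+\sup_{t\le T}\|u(t)\|_{2+\alpha-2/q,L^p}+\|v\|_{1+\alpha,\sH^{p,r}}\\
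\le C\big(\|\Phi\|_{2+\alpha-2/q,L^p}+\|f\|_{\alpha,X}\big),
\end{multline}
where $C=C(\lambda,\Lambda,\alpha,p,q,n,d,T)$. In case {\rm(II)}, and in case {\rm(I)} with $q\le p$, the third term can be replaced by $\|u\|_{2+\alpha-2/q,\sS^p}$. In particular, \eqref{intro} holds for $1<p\le\infty$.
\end{teo}

\begin{proof}
\emph{Existence.} For $\mu\in[0,1]$, put
\[
L^\mu:=(1-\mu)\lambda\operatorname{tr}D^2+\mu L,\qquad M^\mu:=\mu M .
\]
Since $\mu^2\le\mu$, these operators satisfy Assumption~\ref{A1} with the same $\lambda$. They satisfy Assumption~\ref{A2} uniformly in $\mu$.

Suppose that, for some $\mu_0$, the equation with $(L^{\mu_0},M^{\mu_0})$ has a solution in $\sE^\alpha$ for all data in $\sD^\alpha$. By \eqref{a2}, its solution operator $\mathcal T:\sD^\alpha\to\sE^\alpha$ is well defined and has norm at most $C$. By \eqref{c2}, the map
\[
U\mapsto\mathcal T\big(\Phi,\ f+(L^\mu-L^{\mu_0})u+(M^\mu-M^{\mu_0})v\big)
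\]
acts on $\sE^\alpha$ with Lipschitz constant at most $C|\mu-\mu_0|$. Solvability therefore extends to all $\mu$ within a fixed distance of $\mu_0$. It holds at $\mu=0$ by Proposition~\ref{exist}, hence at $\mu=1$. The estimates follow from \eqref{a2}, \eqref{embE}, \eqref{embD} and Lemma~\ref{blocks}(iv).

\emph{Uniqueness.} The difference $U$ of two classical solutions has zero data and belongs to $\sR(\sL^\theta)$ for some $\theta\in(1,2]$. We now work with the admissible space $\sL^\theta$. For this space $\delta=0$, so Assumption~\ref{A2} holds. The pair $U$ solves \eqref{model} with coefficients $\lambda I$ and $0$, zero terminal value, and free term $Lu+Mv-\lambda\operatorname{tr}D^2u\in C^0(\sL^\theta)$. Proposition~\ref{dyadic} and Lemma~\ref{blocks}(i) show that $\|U\|_{\sE^0}<\infty$. Then \eqref{a2} with $s=0$ gives $U=0$.
\end{proof}

\begin{rmk}
The orders $2+\alpha$ and $1+\alpha$ in \eqref{mainest} are optimal for every $X$. Take $n=d=1$, $L=\partial_x^2$, $M=0$ and $\phi(x):=\sum_{j\ge1}2^{-(2+\alpha)j}\sin(2^jx)$. The pair $u=\phi(x+W_t)$, $v=\phi'(x+W_t)$ solves \eqref{bspde} with
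\[
\Phi=\phi(x+W_T)\in\cC^{2+\alpha}(L^\infty),\qquad f=-\tfrac32\phi''(x+W_t)\in\cC^\alpha(\sL^\infty).
\]
The norms $\|\Delta_ju\|_{0,\sL^1}$ and $\|\Delta_jv\|_{0,\sL^1}$ are of exact order $2^{-(2+\alpha)j}$ and $2^{-(1+\alpha)j}$, respectively.
\end{rmk}

\section{Necessity of the condition on $\sigma$ and $\gamma$}\label{sec5}

Suppose now only that Assumption~\ref{A1} holds and that all five coefficients belong to $\cC^\alpha(\sL^\infty)$. Theorem~\ref{main}, applied in $\sL^2$, still gives a unique classical solution for the data considered below. We determine when this solution has the regularity associated with $X$.

\begin{teo}\label{nec}
Let $X$ be admissible with $\delta>0$. Let Assumption~\ref{A1} hold, and let all coefficients belong to $\cC^\alpha(\sL^\infty)$. Suppose that $\sigma$ and $\gamma$ are deterministic functions of $x$ alone. Then the following are equivalent.
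\begin{enumerate}
\item[(a)] $\sigma,\gamma\in\cC^{\alpha+\delta}$.
\item[(b)] For every $(\Phi,f)\in\cC^{2+\alpha}(L^\infty)\times\cC^\alpha(\sL^\infty)$, the classical solution of \eqref{bspde} satisfies $u\in\cC^{2+\alpha}(X)$.
\end{enumerate}
\end{teo}

\begin{proof}
Theorem~\ref{main} shows that (a) implies (b). Assume (b). In this proof, constants may depend on the coefficients, but not on the parameters $j$ and $\vartheta$ introduced below. The map $(\Phi,f)\mapsto u$ is continuous into $\cC^{2+\alpha}(\sL^2)$. By the closed graph theorem,
\begin{equation}\label{cg}
\|u\|_{2+\alpha,X}\le C\big(\|\Phi\|_{2+\alpha,L^\infty}+\|f\|_{\alpha,\sL^\infty}\big).
\end{equation}
We shall prove that, for $0\le\delta_0<\delta$ and $\delta_1:=\min(\delta,\delta_0+\eps)$,
\begin{equation}\label{boot}
\sigma,\gamma\in\cC^{\alpha+\delta_0}\quad\Longrightarrow\quad\sigma,\gamma\in\cC^{\alpha+\delta_1}.
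\end{equation}
Finitely many applications, starting from $\delta_0=0$, then give (a).

Assume the left side of \eqref{boot}, and define $p_0\in[2,\infty)$ by $1-2/p_0=\delta_0$. The results of Section~\ref{sec4} apply to the admissible space $\sL^{p_0}$. In the rest of the proof, \emph{the symbols $|\cdot|_{m,j}$, $\ee_j$, $\sE^s$ and $\sD^s$ refer to $\sL^{p_0}$}, while $p,q,\rho,\delta$ still refer to $X$.

Let $\zeta\in\bR^d$ be a unit vector, and let $\phi$ be one of the functions $1$, $\sin x_i$, $\cos x_i$. Put
\[
g:=M(\phi\zeta)=\sum_i\la\sigma^i,\zeta\ra\partial_i\phi+\la\gamma,\zeta\ra\phi,\qquad
g_l:=\sup_x|\Delta_lg(x)|\le C2^{-(\alpha+\delta_0)l}.
\]
It is enough to show that every such $g$ lies in $\cC^{\alpha+\delta_1}$. Indeed, $\phi=1$ gives this regularity for $\gamma$. The other choices then give it for $\sigma^i\cos x_i$ and $\sigma^i\sin x_i$, and hence for $\sigma^i$.

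\emph{Step 1: a bounded martingale that moves during a short interval.} Fix $j\ge1$ and $\vartheta\in(0,\frac13]$, and write $\tau:=\tau_j$. Since $\rho>2$, either $\rho=q$, or we are in case (I) with $\rho=p>q$. In the first situation let $T_0:=T/2$. In the second, let $T_0$ be $\sF_{T/2}$-measurable and uniformly distributed on $\{k\tau:4^j/2\le k<4^j\}$; then $P(T_0<t<T_0+\tau)\le C\tau$ for every $t$. In both situations $T_0$ is a stopping time, and H\"older's inequality gives
\begin{equation}\label{test1}
E\int_{T_0}^{T_0+\tau}|h|\,dt\le C\tau^{1-1/\rho}\|h\|_X .
\end{equation}
Since $[T_0,T_0+\tau]$ is always one of the intervals $I_{j,k}$, we also have
\begin{equation}\label{test2}
E\|h\|_{L^m(T_0,T_0+\tau)}\le\tau^{1/m-1/p_0}|h|_{m,j},\qquad m=1,2.
\end{equation}
Define
\[
T_1:=T_0+\vartheta\tau,\qquad
T_2:=\inf\big\{t\ge T_1:|\la\zeta,W_t-W_{T_1}\ra|=\sqrt{\vartheta\tau}\big\}\wedge(T_1+\vartheta\tau),
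\]
and put $Z:=(\vartheta\tau)^{-1/2}\one_{(T_1,T_2]}$ and $Y_t:=\int_0^tZ\la\zeta,dW\ra$. Then
\begin{equation}\label{Z}
|Y|\le1,\qquad\int_0^TZ^2dt\le1,\qquad\int_0^TZ\,dt\le\sqrt{\vartheta\tau},\qquad
E\int_0^TZ\,dt=c_0\sqrt{\vartheta\tau}.
\end{equation}
By the strong Markov property and Brownian scaling, $c_0>0$ is an absolute constant.

\emph{Step 2: estimates for a test solution.} Let $U=(u,v)\in\sE^\alpha$ be the solution of \eqref{bspde} with data $(0,Zg)$. The pair $(u+Y\phi,\ v+Z\phi\zeta)$ is the classical solution with data $(Y_T\phi,\,-YL\phi)$. Since $|Y|\le1$, estimate \eqref{cg} gives
\begin{equation}\label{uX}
\|u\|_{2+\alpha,X}\le C.
\end{equation}
By \eqref{Z} and Lemma~\ref{blocks}(ii), for every $l\ge0$,
\[
|Z|_{1,l}\le\tau_l^{1/p_0-1}\sqrt{\vartheta\tau}\le C2^{\delta_0l}2^{l-j},\qquad
|Z|_{1,l}\le2^{\delta_0l}|Z|_{2,0}\le C2^{\delta_0l}.
\]
Hence \eqref{a2}, with $s=\alpha-\eps$, yields
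\[
\|U\|_{\sE^{\alpha-\eps}}\le C\sup_l2^{(\alpha-\eps)l}|Z|_{1,l}\,g_l
\le C\sup_l2^{-\eps l}\min(1,2^{l-j})\le C2^{-\eps j}.
\]
We insert this bound into \eqref{c1} and \eqref{a1}, both with $s=\alpha$, and obtain
\begin{equation}\label{small}
\sup_x|R_j(x)|_{1,j}\le C2^{-(\alpha+\eps)j},\qquad
\ee_j(U)\le C\tau^{1/p_0-1}\sqrt{\vartheta\tau}\,g_j+C2^{-(\alpha+\eps)j}.
\end{equation}

\emph{Step 3: recovering $\Delta_jg$.} Let $\psi$ be the continuous process that vanishes outside $[T_0,T_0+3\vartheta\tau]$, equals $1$ on $[T_1,T_1+\vartheta\tau]$, and is affine on the two remaining intervals. It is adapted, $|\dot\psi|\le(\vartheta\tau)^{-1}$, and $\psi Z=Z$. Apply It\^o's formula to $\psi\Delta_ju(x)$ and take expectations:
\[
c_0\sqrt{\vartheta\tau}\,\Delta_jg(x)
=E\int_0^T\big(\dot\psi\Delta_ju-\psi L\Delta_ju\big)dt-E\int_0^T\psi R_j\,dt-E\int_0^T\psi M\Delta_jv\,dt .
\]
By \eqref{test1}, \eqref{uX} and \eqref{bern}, the first term on the right has absolute value at most $C\vartheta^{-1}\tau^{1-1/\rho}2^{-\alpha j}$. By \eqref{test2}, the second is bounded by $\tau^{1-1/p_0}|R_j(x)|_{1,j}$. By the Cauchy--Schwarz inequality and \eqref{test2}, the third is bounded by
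\[
\sqrt{3\vartheta\tau}\;\tau^{1/2-1/p_0}|M\Delta_jv(x)|_{2,j}\le C\sqrt\vartheta\,\tau^{1-1/p_0}\ee_j(U).
\]
Use \eqref{small}, divide by $\sqrt{\vartheta\tau}$, and take the supremum over $x$. Since $\tau^{1/2-1/\rho}\le C2^{-\delta j}$ and $\tau^{1/2-1/p_0}\le C2^{-\delta_0j}$, we get
\[
c_0g_j\le C\sqrt\vartheta\,g_j+C\vartheta^{-3/2}\big(2^{-(\alpha+\delta)j}+2^{-(\alpha+\delta_0+\eps)j}\big).
\]
Fix $\vartheta$, independently of $j$, so that $C\sqrt\vartheta\le c_0/2$. Then $g_j\le C2^{-(\alpha+\delta_1)j}$ for all $j\ge1$, which proves \eqref{boot}.
\end{proof}

\begin{rmk}
The theorem applies to $L=\operatorname{tr}D^2$ and $Mv=\la\gamma(x),v\ra$ with any $\gamma\in\cC^\alpha\setminus\cC^{\alpha+1-2/p}$. Thus, even for the equations considered in \cite{TW}, the $\sL^p$ Schauder estimate with merely $\cC^\alpha$ coefficients is false for every $p>2$. The obstruction is not the order of the moments alone: by Theorem~\ref{main}, $\cC^\alpha$ coefficients suffice in $L^p(\Omega;L^2(0,T))$ for all $p\in(1,\infty)$.
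\end{rmk}

\section{Semi-linear BSPDEs}\label{sec6}

Let $0<\alpha<1$. We finally consider
\begin{equation}\label{semi}
-du=\big[Lu+Mv+f_0(t,x)+f_1(t,x,\Theta(t,x))\big]dt-\la v,dW_t\ra,\qquad u(T)=\Phi .
\end{equation}
Here $\Theta:=(Du,u,v)$ if $X=\sH^{p,q}$ with $q\le2$, which includes $X=\sL^2$. For the other admissible spaces, $\Theta:=(Du,u)$.

\begin{ass}\label{A3}
We have $f_0\in\cC^\alpha(X)$. The process $f_1(\cdot,x,z)$ is predictable for every $(x,z)$, and $f_1(t,x,0)=0$. There is a constant $K$ such that, for all values of the arguments,
\[
|f_1(t,x,z)-f_1(t,\bar x,\bar z)|\le K\big(|z-\bar z|+(1+|z|)|x-\bar x|^\alpha\big).
\]
\end{ass}

A condition on the dependence of $f_1$ on $x$ is not listed in \cite[Assumption~5.1]{TW}. Some such condition is needed, as the example $f_1=\one_{\{x_1>0\}}u$, $\Phi=1$ shows.

\begin{teo}
Let Assumptions~\ref{A1}, \ref{A2} and~\ref{A3} hold, and let $\Phi\in\cC^{2+\alpha-2/q}(L^p)$. Then \eqref{semi} has a unique solution in $\sE^\alpha$. The left side of \eqref{mainest} is at most
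\[
C\big(1+\|\Phi\|_{2+\alpha-2/q,L^p}+\|f_0\|_{\alpha,X}\big),
\]
where $C$ may also depend on $K$.
\end{teo}

\begin{proof}
Let $\Theta_0$ be the field $\Theta$ of the solution of \eqref{bspde} with data $(\Phi,f_0)$. For $\varphi\in\cC^\alpha(X)$, let $\Theta[\varphi]$ be the field corresponding to the data $(0,\varphi)$. By Theorem~\ref{main}, it suffices to find a unique fixed point in $\cC^\alpha(X)$ of
\[
\Psi(\varphi):=f_1(\cdot,\cdot,\Theta_0+\Theta[\varphi]),
\]
and to bound its norm. Assumption~\ref{A3} and the description of $\cC^\alpha(X)$ by differences give
\begin{equation}\label{nem}
\|f_1(\Theta)-f_1(\bar\Theta)\|_{0,X}\le K\|\Theta-\bar\Theta\|_{0,X},\qquad
\|f_1(\Theta)\|_{\alpha,X}\le C(1+\|\Theta\|_{\alpha,X}).
\end{equation}

Suppose that $\varphi$ vanishes outside $I=[t,t']$, and let $U$ be the solution with data $(0,\varphi)$. By the truncated form of \eqref{a2}, $U$ vanishes after time $t'$. For $s\in\{0,\alpha\}$, estimates \eqref{a2}, \eqref{low} and \eqref{c2} give
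\[
\ee_j(U^t)\le C2^{-sj}\min\big(1,C_j|I|^{1-1/r}\big)\|\varphi\|_{s,X}.
\]
By Lemma~\ref{blocks}, $\|\one_I\Delta_j\Theta[\varphi]\|_{0,X}\le C2^{-j}\ee_j(U^t)$; when $\Theta$ contains $v$, we use here that $X=\sH^{p,r}$. Consequently,
\begin{equation}\label{short}
\|\one_I\Theta[\varphi]\|_{s,X}\le\nu(|I|)\|\varphi\|_{s,X},\qquad
\nu(h):=C\sum_{j\ge0}2^{-j}\min\big(1,C_jh^{1-1/r}\big),
\end{equation}
and $\nu(h)\to0$ as $h\to0$.

Divide $[0,T]$ into equal intervals of sufficiently small length, and proceed backward. Let $I=[t,t']$ be the next interval. Let $\varphi_+$ be the part of the fixed point already found on $[t',T]$, extended by zero. Adding a field supported in $I$ does not change $\Psi$ after time $t'$. On such fields, consider the map
\[
\varphi\mapsto\one_I\Psi(\varphi_++\varphi).
\]
By \eqref{nem} and \eqref{short}, it is a contraction for $\|\cdot\|_{0,X}$. It also preserves a closed ball of $\cC^\alpha(X)$ of radius $C(1+\|\Theta_0\|_{\alpha,X}+\|\varphi_+\|_{\alpha,X})$. This ball is complete for $\|\cdot\|_{0,X}$, so it contains a fixed point. The contraction property excludes any other fixed point. The number of intervals does not depend on the data, and the theorem follows.
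\end{proof}

\end{document}
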